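\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\x}{{\bf x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\ut}{\tilde u}
\newcommand{\head}[1]{\vspace{2pt}\noindent{\em #1.}--\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{\large\bf Galilean invariance and phonon towers: Level-by-level bounds on the spectral gaps of confined quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
For $N$ bosons or fermions in a capillary of length $L$, Galilean invariance is known to produce one level with a gap of order $1/L$ at each multiple of the wave number $2\pi N/L$. We prove that each of these levels carries an entire tower. At fixed density and arbitrary coupling, the $n$th level of every nearby momentum sector lies, up to $o(1/L)$, no higher than the $n$th level of a gas of free phonons, whose velocity is set by the instantaneous elastic modulus. Nothing is assumed about the excitation spectrum, condensation, or the decay of correlations. The bound can fail only at a density jump, and then only if infinitely many gaps are $o(1/L)$. It is an equality, level by level, for impenetrable bosons and for the Sutherland model. It extends to slabs and boxes, where the Galilean recurrence yields no vanishing gap.

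\vspace{2mm}\noindent PACS: 03.75.Kk, 05.30.-d, 67.10.Fj, 71.10.Pm
\end{abstract}
\maketitle

A quantum fluid on a ring of length $L$ can be set into uniform motion without any change of its internal state. This consequence of Galilean invariance (GI) makes the spectrum recur in momentum space~\cite{Bloch,CDZ}. S\"ut\H{o}~\cite{Suto} worked out the recurrence for bosons and fermions in capillaries and elongated traps, and obtained a gap of order $1/L$ at every multiple of $2\pi N/L$. Hydrodynamics~\cite{Lan,Hal} predicts much more: each of these levels should be the base of a tower of many-phonon states. The published derivations of many-phonon spectra that we know of concern solvable models~\cite{Gir,LL,Suth} or scaling limits in which the coupling or the density tends to zero~\cite{Sei,DN,BBCS}. For a general interaction at fixed density one has the single-mode~\cite{BF} and sum-rule~\cite{Puff,Str} bounds, which control only the lowest level of a momentum sector. The towers built from powers of an order operator~\cite{KT} require long-range order, and also have one state per sector.

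In this Letter we prove the upper-bound half of the hydrodynamic prediction for a general interaction, with all the multiplicities and with the sum-rule velocity in place of the velocity of sound. The gaps of Ref.~\cite{Suto} are the zero-phonon case, and the long-wavelength bound of Refs.~\cite{Puff,Str} is the one-phonon case. Our trial states are polynomials in the generators of local boosts and local translations, applied to the exact ground state. The commutators of these generators~\cite{Lan,DS} and the use of long-wavelength fluctuations as oscillator coordinates~\cite{MV} are classical. The difficulty is that the ground state is not known to be an oscillator vacuum, or Gaussian, or even to have bounded fluctuations. We overcome it with an identity for the energy in which the unknown terms have a sign, combined with a many-body version of the Newman-Shapiro identity~\cite{NS} for the norm. As an application we decide a question left open in Ref.~\cite{Suto} about the degeneracy of the ground state at infinite length.

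\head{Setting}We put $\hbar=m=1$. The particles are bosons or fermions, possibly with spin. Particle $j$ has the longitudinal coordinate $x_j\in\R/L\Z$, and we write $s_j=x_j/L$, $p_j=-i\partial/\partial x_j$, $P=\sum_jp_j$. The cross section is a bounded domain with hard walls, a torus, or $\R^{d-1}$ with a nonnegative confining potential; for $d=1$ it is absent. The Hamiltonian is
\be
H=T+\sum_{i<j}v(\x_{ij}),\qquad \x_{ij}=\x_i-\x_j,
\ee
where $T$ is the kinetic plus trap energy. The potential $v$ is real, even, spin independent, and smooth off the origin. It vanishes when the longitudinal distance exceeds some $R$; tails are added later. $H$ is the closure of its quadratic form on the space ${\cal D}_0$ of smooth compactly supported functions. These are taken to vanish near coincidence points if $v$ is not integrable there.

We require stability in the following form. For each $k\geq0$,
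\be\label{stab}
T+\sum_{i<j}\left|x_{ij}^k\,\partial_x^kv(\x_{ij})\right|\leq C_k(H+BN),
\ee
with constants independent of $N$ and of $L>2R$. This holds whenever $v-\eta_k|x^k\partial_x^kv|$ is a stable potential for some $\eta_k>0$. By the usual criteria~\cite{Rue}, examples of arbitrary strength are the smooth compactly supported $v\geq0$ with $v({\bf 0})>0$, and the smoothly truncated Lennard-Jones potential. The Lieb-Liniger interaction is also admitted, because $x^k\delta^{(k)}=(-1)^kk!\,\delta$. Hard cores of positive radius are not.

Let $E_{q,0}\leq E_{q,1}\leq\cdots$ be the eigenvalues of $H$ at $P=q$, repeated according to multiplicity. Let $\Psi$ be a normalized ground state, with energy $E_0$ and momentum $q_0$. For spinless bosons one can take $q_0=0$. The recurrence~\cite{Suto} reads
\be\label{rec}
E_{q+2\pi wN/L,\,n}=E_{q,n}+\frac{2\pi w}{L}\Big(q+\frac{\pi wN}{L}\Big),\quad w\in\Z,
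\ee
and implies $|q_0|\leq\pi N/L$. All limits are $L\to\infty$ with $N/L\to\rho>0$ and the cross section fixed. Constants $C$ never depend on $L$.

\head{Structure of the low-lying spectrum}To define the velocity we need the local elastic modulus
\be\label{Cg}
\cC(g)=3\sum_jp_jg(s_j)p_j+\frac12\sum_{i\neq j}g(s_i)\,x_{ij}^2\,\partial_x^2v(\x_{ij}).
\ee
Let $E(N,a;\lambda)$ be the ground state energy of $H-\lambda\cC(1)$ in a segment of length $a$ with Dirichlet ends. The zero temperature pressure
\be
\cP(\mu,\lambda)=\sup_{N,a}\frac{\mu N-E(N,a;\lambda)}{a+R}
\ee
is a convex function. Since segments at distance $R$ do not interact, $\cP(\cdot,0)$ is the Legendre transform of the convex energy density $e(\rho)=\lim E(N,L;0)/L$~\cite{Rue}. We fix a chemical potential $\mu$ belonging to $\rho$, so that $\cP(\mu,0)=\mu\rho-e(\rho)$, and suppose that $\cP(\cdot,0)$ is finite near $\mu$. This is automatic if $e(\rho)/\rho$ diverges at high density, as it does in all the above examples. By Eq.~(\ref{stab}), $\cP$ is then finite near $(\mu,0)$, and we set
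\be\label{c}
c^2=\rho^{-1}\,\partial_\lambda\cP(\mu,0+).
\ee
If the left and right derivatives agree, $c^2=\lim\langle\Psi,\cC(1)\Psi\rangle/N$. This is the velocity given by the third-moment sum rule~\cite{Puff,Str}.

A free-phonon state is a finitely supported set of occupation numbers $\alpha=(\alpha_r)_{r\in\Z\setminus\{0\}}$. For $\ell\in\Z$ let $M_{\ell,0}\leq M_{\ell,1}\leq\cdots$ list the values of $\sum_r|r|\alpha_r$ over all $\alpha$ with $\sum_rr\alpha_r=\ell$. The value $|\ell|+2j$ occurs ${\rm par}(j)\,{\rm par}(j+|\ell|)$ times, where ${\rm par}(j)$ is the number of partitions of $j$.

Our main result is the following. {\em Suppose that there is no density jump at $\mu$, that is, $\cP(\cdot,0)$ is differentiable there. Then, for all fixed $w,\ell\in\Z$ and $n\geq0$,}
\begin{multline}\label{main}
E_{q_0+2\pi(wN+\ell)/L,\,n}-E_0\\
\leq\frac{2\pi}{L}\left[wq_0+\pi\rho w^2+c\,M_{\ell,n}\right]+o(1/L).
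\end{multline}
{\em At a density jump the same is true, unless for some $r\neq0$ and along some sequence of lengths}
\be\label{alt}
E_{q_0+2\pi jr/L,\,0}-E_0=o(1/L)\quad\mbox{\em for all large fixed $j$.}
\ee
The linear lower bound on the spectrum postulated in Ref.~\cite{Suto} excludes Eq.~(\ref{alt}). Under that postulate Eq.~(\ref{main}) therefore holds at density jumps as well.

By Eq.~(\ref{rec}) it is enough to treat $w=0$. In the next four sections we assume that there is no density jump.

\head{Local Galilean transformations}Put $K=L(H-E_0)$ and $\eps=(NL)^{-1/2}$. For smooth complex functions $f,\xi$ of period 1, independent of $L$, define
\be
X(f)=\eps L\sum_jf(s_j),\quad J(\xi)=\frac{\eps L}{2}\sum_j\{\xi(s_j),p_j\}.
\ee
They generate local boosts and local translations, and they satisfy
\begin{align}
[J(\xi),X(f)]&=-i\eps X(\xi f'),\qquad i[K,X(f)]=J(f'),\nonumber\\
[J(\xi),J(\tilde\xi)]&=-i\eps J(\xi\tilde\xi'-\tilde\xi\xi').\label{alg}
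\end{align}
The relation containing $K$ is the local form of GI. We call $A=X(f)+J(\xi)$ a {\em mode}. We call
\[
\eps A=N^{-1}\sum_j\left[f(s_j)+\tfrac12\{\xi(s_j),p_j\}\right]
\]
an {\em average}, the number $\int_0^1f$ its {\em value}, and $\eps A-\int_0^1f$ a {\em centered average}. A nested commutator of $k\geq2$ modes is $\eps^{k-2}$ times an average.

We use the norms
\[
\|\Phi\|_K^2=\langle\Phi,(1+K)\Phi\rangle,\quad
\|\Phi\|_+^2=\langle\Phi,(1+\eps^2K)\Phi\rangle.
\]
Note that $\eps^2K=(H-E_0)/N$ and $E_0=O(N)$. The derivation $\delta_A=i[A/\eps,\cdot\,]$ acts as
\[
\delta_Ax_j=L\xi(s_j),\quad \delta_Ap_j=-f'(s_j)-\tfrac12\{\xi'(s_j),p_j\}.
\]
Repeated derivations turn $T$ into a sum of second-order operators in the $p_j$ with bounded coefficients. Because $L[\xi(s_i)-\xi(s_j)]$ is $x_{ij}$ times a smooth function of $s_i,s_j$, they turn $v$ into a combination of the $x^k\partial_x^kv$ with bounded coefficients. Thus Eq.~(\ref{stab}) gives, for $k\geq1$,
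\be\label{multi}
\left|\langle\Phi,[A_1,[\ldots,[A_k,K]]]\Phi'\rangle\right|\leq C\eps^{k-2}\|\Phi\|_+\|\Phi'\|_+ .
\ee
It also gives $\|\eps A\Phi\|\leq C\|\Phi\|_+$, by the Schwarz inequality.

For $k=1$, positivity of $K$ yields a better bound. Let $A$ be self-adjoint and $\phi(t)=\eps^2\|K^{1/2}e^{-itA/\eps}\Phi\|^2$. By Eq.~(\ref{multi}) and Gronwall's lemma, $|\phi''(t)|\leq C\|\Phi\|_+^2$ for $|t|\leq1$. Since $\phi\geq0$, we get $|\phi'(0)|\leq\phi(0)/t+Ct\|\Phi\|_+^2$ for $0<t\leq1$. The choice $t=\phi(0)^{1/2}/\|\Phi\|_+$ leads to
\be\label{first}
\left|\langle\Phi,[A,K]\Phi\rangle\right|\leq C\|K^{1/2}\Phi\|\,\|\Phi\|_+ ,
\ee
which extends to all modes by linearity.

One double commutator is needed explicitly. Apart from ordering terms of size $N/L^2$, $\delta_{J(\xi)}\delta_{J(\tilde\xi)}T$ equals $\sum_jp_j[3\xi'\tilde\xi'-(\xi\tilde\xi')'](s_j)\,p_j$. Likewise, $\delta_{J(\xi)}\delta_{J(\tilde\xi)}v$ equals $\delta_{J(\xi\tilde\xi')}v+[(\xi'\tilde\xi')(s_i)+O(1/L)]\,x_{ij}^2\partial_x^2v$. Hence
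\be\label{second}
[J(\xi),[K,J(\tilde\xi)]]=\frac{\cC(\xi'\tilde\xi')}{N}+i\eps[J(\xi\tilde\xi'),K]+O\Big(\frac1L\Big),
\ee
where the error is measured as a form in the norm $\|\cdot\|_+$.

These relations may be used on all vectors $W\Psi$, where $W$ is a product of modes. To see this, fix $L$ and let $U(t)=\prod_ke^{it_kA_k}$ with self-adjoint $A_k$. This unitary consists of a phase and a change of variables, so it preserves ${\cal D}_0$. By Eq.~(\ref{multi}), $U(t)HU(t)^{-1}$ is a smooth family of maps from the form domain to its dual. By the Riesz formula its ground state projection $\Pi(t)$ is smooth as a map into the form domain. Choose $\Phi_0\in{\cal D}_0$ with $\Pi(0)\Phi_0=\Psi$. Then $U(t)\Psi=\Pi(t)U(t)\Phi_0$ is smooth in the form norm, and the commutator relations follow by differentiation.

\head{Homogeneity of low-energy states}Call a sequence of vectors $\Phi$, one for each $L$, {\em soft} if $\|\Phi\|_K$ is bounded. We prove that for soft $\Phi,\Phi'$, every centered average ${\cal A}$, and every smooth $g\geq0$,
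\begin{gather}
\langle\Phi,{\cal A}\Phi'\rangle\to0,\label{hom1}\\
\limsup\Big\langle\Phi,\Big[\frac{\cC(g)}{N}-c^2\!\int_0^1\!g\Big]\Phi\Big\rangle\leq0.\label{hom2}
\end{gather}
By polarization we may take $\Phi'=\Phi$. If $\|\Phi\|\to0$, then $\|\Phi\|_+\to0$ and both claims are clear. Passing to subsequences, we may therefore assume $\|\Phi\|=1$.

For real $g$ let $Q(g)$ be one of the three operators
\[
\sum_jg(s_j),\qquad \frac12\sum_j\{g(s_j),p_j\},\qquad \cC(g),
\]
and let $\cP_Q(\tau)$ be $\cP(\mu+\tau,0)$, $\cP(\mu+\tau^2/2,0)$, or $\cP(\mu,\tau)$, respectively. On the Fock space over a segment of length $a$, for small $|\tau|$,
\be\label{seg}
\mu N+\tau Q(1)-H\leq(a+R)\,\cP_Q(\tau).
\ee
In the second case this holds because a boost turns $H-\tau P$ into $H-N\tau^2/2$.

Take a smooth $0\leq\chi\leq1$, supported in $[0,a]$ and equal to 1 on $[1,a-1]$, with edges of a fixed shape. Let $\chi_t(x)=\chi(x-t)$. Apply the isometry $\varphi\mapsto\chi_t\varphi\oplus(1-\chi_t^2)^{1/2}\varphi$ to each particle and trace out the second component. This gives a Fock space state over $[t,t+a]$ whose reduced density matrices are those of $\Phi$, multiplied by $\chi_t$ in every variable~\cite{Lew}. Evaluate Eq.~(\ref{seg}) in this state, with $\tau g(t/L)$ in place of $\tau$, and integrate with $dt/(aL)$ over the ring.

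For $|x-x'|\leq R$ we have $a^{-1}\int\chi_t^2(x)\chi_t^2(x')\,dt=1+O(1/a)$, and similarly for a single factor. Moreover, $\chi_tp^2\chi_t=p\chi_t^2p-\chi_t\chi_t''$, and $g(t/L)=g(x/L)+O(a/L)$ on the support of $\chi_t$. By Eq.~(\ref{stab}) the total localization error is $O(1/a+a/L)$. Letting $L\to\infty$ and then $a\to\infty$, we find
\be\label{loc}
\limsup\frac{\langle\mu N+\tau Q(g)-H\rangle_\Phi}{L}\leq\int_0^1\cP_Q(\tau g(s))\,ds.
\ee
Now $E_0\leq E(N,L-R;0)$, so $\liminf\langle\mu N-H\rangle_\Phi/L\geq\cP_Q(0)$. Subtract this, divide by $\tau>0$, and let $\tau\to0$. The first two choices of $Q$, with $\pm g$, give Eq.~(\ref{hom1}), because $\cP_Q'(0)$ equals $\rho$ and $0$, respectively. The third gives Eq.~(\ref{hom2}). Differentiability in $\mu$ was used only for Eq.~(\ref{hom1}).

The ground state expectation of Eq.~(\ref{second}) with real $\tilde\xi=\xi$ is nonnegative, so Eq.~(\ref{hom2}) shows that $c^2\geq0$. From now on $c$ enters only through Eq.~(\ref{hom2}), which remains true if $c$ is increased. We may thus assume $c>0$.

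Let $e_r(s)=e^{2\pi irs}$. For finitely many soft sequences $\Phi_r$,
\be\label{matrix}
\sum_{r,r'}\Big\langle\Phi_r,\frac{\cC(e_{r'-r})}{N}\Phi_{r'}\Big\rangle\leq c^2\sum_r\|\Phi_r\|^2+o(1).
\ee
Indeed, the functionals $g\mapsto\langle\Phi_r,[c^2\int g-\cC(g)/N]\Phi_{r'}\rangle$ are bounded by $C\sup|g|$. Along subsequences they converge to measures $\nu_{rr'}$. Applied to linear combinations of the $\Phi_r$, Eq.~(\ref{hom2}) says that the matrix-valued measure $(\nu_{rr'})$ is positive semidefinite. Therefore $\sum_{r,r'}\int\bar e_re_{r'}\,d\nu_{rr'}\geq0$, which is Eq.~(\ref{matrix}).

\head{Many-phonon trial states}For $r\neq0$ put $\hat r=r/|r|$, $\omega_r=2\pi c|r|$, and
\be\label{b}
b_r^*=(2\omega_r)^{-1/2}\left[J(\hat re_r)+cX(e_r)\right].
\ee
This mode raises the momentum by $2\pi r/L$. By Eq.~(\ref{alg}), $[b_r,b_{r'}^*]$ is an average of value $\delta_{rr'}$.

Fix $\ell$ and $M$. Let ${\cal F}$ be the span of the monomials $y^\alpha$ with $\sum r\alpha_r=\ell$ and $\sum|r|\alpha_r\leq M$. We work with the formal power series
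\[
Y=\exp\sum_ry_rb_r^*,\qquad Z=\exp\sum_rz_rb_r\qquad(0<|r|\leq M),
\]
of which only finitely many coefficients will matter. Take any nonzero $F\in{\cal F}$, which may depend on $L$. Write $F^{(\alpha)}$ for its derivatives and $\bar F$ for the polynomial with conjugate coefficients, and define
\be
u_\alpha=F^{(\alpha)}(\partial_y)Y\Psi\big|_{y=0},\quad
\ut_\alpha=\bar F^{(\alpha)}(\partial_z)Z\Psi\big|_{z=0}.
\ee
The trial state is $u_0$, that is, the symmetrically ordered $F(b^*)$ applied to $\Psi$. Its momentum is $q_0+2\pi\ell/L$. Some derivative of $F$ is a nonzero constant, so we can scale $F$ to have
\be\label{norm}
\sum_\alpha\left(\|u_\alpha\|^2+\|\ut_\alpha\|^2\right)=1.
\ee
This normalization will replace any a priori bound on the fluctuations. We repeatedly use Leibniz's rule in the form $F(\partial_y)[y^\gamma\varphi(y)]_{y=0}=F^{(\gamma)}(\partial_y)\varphi|_{y=0}$.

We prove that $u_\alpha$ and $\ut_\alpha$ are soft, and that for every nonempty product $G$ of centered averages
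\be\label{small}
\|Gu_\alpha\|_K\to0,\qquad\|G\ut_\alpha\|_K\to0.
\ee
Since $K\Psi=0$, we have $KY\Psi=(K-YKY^{-1})Y\Psi$. Therefore $Ku_\alpha=\sum_{\gamma\neq0}S_\gamma u_{\alpha+\gamma}$, where $S_\gamma$ is a combination of $|\gamma|$-fold commutators of modes with $K$. It follows that
\begin{align*}
KGu_\alpha={}&\sum_{\gamma\neq0}S_\gamma Gu_{\alpha+\gamma}\\
&+[K,G]u_\alpha+\sum_{\gamma\neq0}[G,S_\gamma]u_{\alpha+\gamma}.
\end{align*}
We proceed by induction on the number of factors, starting from $G=1$. Let
\[
\sigma_0^2=\sum_\alpha\|Gu_\alpha\|^2,\qquad\sigma_1^2=\sum_\alpha\|K^{1/2}Gu_\alpha\|^2.
\]
For $G=1$, $\sigma_0\leq1$. For $G={\cal A}G'$, $\sigma_0$ is bounded because $\|Gu_\alpha\|\leq C\|G'u_\alpha\|_+$ and $G'u_\alpha$ is soft by induction.

The second line of the formula for $KGu_\alpha$ is a sum of terms $SG''u_\beta$. Here $G''$ has fewer factors than $G$, so $G''u_\beta$ is soft, and $S$ is a nested commutator of $K$ that contains at least one average. The average supplies a factor $\eps$, so by Eq.~(\ref{multi}) the form $S$ is bounded in $\|\cdot\|_+$. In the first line we use the polarized Eq.~(\ref{first}) if $|\gamma|=1$, and Eq.~(\ref{multi}) otherwise. Taking the scalar product with $Gu_\alpha$ and summing over $\alpha$, we obtain
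\be
\sigma_1^2\leq C(\sigma_0+\eps\sigma_1)(1+\sigma_0+\sigma_1).
\ee
Hence $\sigma_1$ is bounded, and $Gu_\alpha$ is soft. If $G={\cal A}G'$, then $\|Gu_\alpha\|^2=\langle Gu_\alpha,{\cal A}G'u_\alpha\rangle\to0$ by Eq.~(\ref{hom1}). So $\sigma_0\to0$, and the last inequality gives $\sigma_1\to0$. The proof for $\ut_\alpha$ is the same, with $Z$ in place of $Y$.

By Eq.~(\ref{small}), in any polynomial of averages acting on $u_\alpha$ or $\ut_\alpha$ we may replace the averages by their values. The error tends to zero in $\|\cdot\|_K$.

\head{Norm and energy of the trial states}Consider the group commutator
\[
\Gamma=Y^{-1}ZYZ^{-1}=\sum_{\alpha,\beta}\Gamma_{\alpha\beta}z^\alpha y^\beta .
\]
By the Baker-Campbell-Hausdorff formula, $\ln\Gamma$ is $\sum z_ry_{r'}[b_r,b_{r'}^*]$ plus nested commutators of three or more modes. The latter are averages multiplied by positive powers of $\eps$. So $\Gamma$ may be replaced by $\exp\sum_rz_ry_r$:
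\be\label{Gamma}
\left\|\left(\Gamma_{\alpha\beta}-\delta_{\alpha\beta}/\alpha!\right)\ut_\gamma\right\|_K\to0.
\ee
Let $\langle\cdot\rangle$ be the expectation in $\Psi$. Applying $\bar F^{(\gamma)}(\partial_z)F^{(\gamma)}(\partial_y)$ at $y=z=0$ to $\langle ZY\rangle=\langle Y\Gamma Z\rangle$, we find
\be\label{NSid}
\|u_\gamma\|^2=\sum_\alpha\frac{\|\ut_{\alpha+\gamma}\|^2}{\alpha!}+o(1).
\ee
For exact Bose operators this is the identity of Newman and Shapiro~\cite{NS}.

It has two consequences. First, every term of Eq.~(\ref{norm}) is at most $C\|u_0\|^2+o(1)$, so that $\liminf\|u_0\|>0$. Second, let $u_{(r)}$ be the vector belonging to $\partial F/\partial y_r$. Since $\ut_\alpha=0$ unless $\omega\cdot\alpha\leq2\pi cM$,
\begin{align}
\sum_r\omega_r\|u_{(r)}\|^2&=\sum_\alpha\frac{\omega\cdot\alpha}{\alpha!}\|\ut_\alpha\|^2+o(1)\nonumber\\
&\leq2\pi cM\|u_0\|^2+o(1).\label{Bern}
\end{align}

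For the energy, introduce
\[
\Theta=K-Z^{-1}KZ-YKY^{-1}+Z^{-1}YKY^{-1}Z .
\]
The two middle terms do not contribute to $\langle Z\Theta Y\rangle$, because $K\Psi=0$. With $Y^{-1}ZY=\Gamma Z$ we get the exact identity
\be\label{exact}
\langle ZKY\rangle+\langle YK\Gamma Z\rangle=\langle Z\Theta Y\rangle .
\ee
The series $\Theta$ starts with $\sum z_ry_{r'}\Omega_{rr'}$, where $\Omega_{rr'}=[b_r,[K,b_{r'}^*]]$. Its other coefficients are commutators of $K$ with at least three modes, which are $O(\eps)$ by Eq.~(\ref{multi}). Applying $\bar F(\partial_z)F(\partial_y)$ to Eq.~(\ref{exact}) and using Eq.~(\ref{Gamma}), we obtain
\begin{multline}\label{energy}
\langle u_0,Ku_0\rangle+\sum_\alpha\frac{\langle\ut_\alpha,K\ut_\alpha\rangle}{\alpha!}\\
=\sum_{r,r'}\langle u_{(r)},\Omega_{rr'}u_{(r')}\rangle+o(1).
\end{multline}
The sum on the left is unknown, but it is nonnegative.

It remains to insert Eq.~(\ref{b}) into $\Omega_{rr'}$. By Eq.~(\ref{alg}), $[X(e_{-r}),[K,X(e_{r'})]]$ is an average of value $4\pi^2r^2\delta_{rr'}$. By Eq.~(\ref{alg}) and Jacobi's identity, the two terms with one $X$ and one $J$ are averages of value zero. The term with two $J$'s is given by Eq.~(\ref{second}), whose middle term is $O(\eps)$ between soft vectors by Eq.~(\ref{first}). Thus, in Eq.~(\ref{energy}) we may replace $\Omega_{rr'}$ by
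\[
\frac{\sqrt{\omega_r\omega_{r'}}}{2}\left[\delta_{rr'}+\frac{\cC(e_{r'-r})}{Nc^2}\right].
\]
Equation (\ref{matrix}) with $\Phi_r=\sqrt{\omega_r}\,u_{(r)}$, followed by Eq.~(\ref{Bern}), now yields
\be
\langle u_0,Ku_0\rangle\leq\left[2\pi cM+o(1)\right]\|u_0\|^2 .
\ee
The sequence of polynomials was arbitrary. Therefore, for large $L$ the linear map $F\mapsto u_0$ is injective on ${\cal F}$, and the largest Rayleigh quotient of $K$ on its range is at most $2\pi cM+o(1)$. For $M=M_{\ell,n}$ we have $\dim{\cal F}\geq n+1$. The min-max principle gives Eq.~(\ref{main}).

\head{Density jumps}Now Eq.~(\ref{hom1}) is not available. It was used only to derive Eq.~(\ref{small}). Consider the moments $m_j=\langle|X(e_r)|^{2j}\rangle$ with $r\neq0$.

Suppose that some $m_k$ diverges along a sequence of lengths. The moments are log-convex in $j$ and $m_0=1$, so $m_j/m_{j-1}\geq m_k^{1/k}\to\infty$ for all $j\geq k$. For $W=X(e_r)^j$,
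\[
\langle W^*KW\rangle\leq\langle[W^*,[K,W]]\rangle=(2\pi rj)^2m_{j-1},
\]
while $\|W\Psi\|^2=m_j$. This proves Eq.~(\ref{alt}).

Otherwise all the moments are bounded. We show by induction on the length that $W\Psi$ is soft for every product $W$ of the modes $X(e_r)$, $J(e_r)$ with $r\neq0$. Up to shorter products with bounded coefficients, the factors can be reordered. Here we use that $\eps X(1)=1$, and that $\eps J(1)=P/N$ acts on these vectors as a number of order $1/L$.

By Eqs.~(\ref{multi}) and (\ref{first}), all nested commutators of modes with $K$ are bounded forms in $\|\cdot\|_K$. Expanding $KW\Psi=[K,W]\Psi$ we get $\|K^{1/2}W\Psi\|^2\leq C\|W\Psi\|_K$. If $W$ contains no $J$, then $\|W\Psi\|$ is bounded by H\"older's inequality. If it does, we may take $W=J(e_r)W'$. Then $2\pi rJ(e_r)=[K,X(e_r)]$ gives $\|W\Psi\|^2\leq C\|W\Psi\|_K\|W'\Psi\|_K$. In both cases $W\Psi$ is soft.

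By descending induction on the degree, Eq.~(\ref{norm}) now bounds the coefficients of $F$. Each centered average that occurs in the proof is $\eps$ times a combination of the above modes, plus a multiple of $P/N$. Hence Eq.~(\ref{small}) holds for these averages, and Eq.~(\ref{main}) follows as before.

\head{Long tails}The finite range is inessential. Let the pair sums include the periodic images, and suppose that Eq.~(\ref{stab}) holds with an extra weight $(1+|x_{ij}|)^\theta$ for some $0<\theta\leq1$. Dropping the terms with $|x_{ij}|>R$ then changes $H$ and $\cC(g)$ by at most $CR^{-\theta}(H+BN)$. So $e$, $\cP$, and Eq.~(\ref{loc}) pass to the limit $R\to\infty$. The error in Eq.~(\ref{second}) becomes $O(L^{-\theta})$, and nothing else changes. This covers the full Lennard-Jones potential and, for $d=1$, the repulsions $|x|^{-s}$ with $s>1$.

\head{Slabs and boxes}Let $D=2$ or $3$ directions have period $L$, let $N/L^D\to\rho$, and assume Eq.~(\ref{stab}) for $|x|^k|\nabla_x^kv|$, where $x\in\R^D$. The gaps supplied by the recurrence are now of order $L^{D-2}$. Nevertheless, the towers persist in the absence of a density jump. Take any $n+1$ distinct phonon states $\alpha=(\alpha_r)_{r\in\Z^D\setminus\{0\}}$ with $\sum\alpha_rr=\ell$. Then
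\be\label{highD}
E_{q_0+2\pi\ell/L,\,n}-E_0\leq\frac{2\pi}{L}\max_\alpha\sum_rc_r|r|\alpha_r+o(1/L),
\ee
with the velocities $c_r$ specified below.

For the proof we keep $\eps=(NL)^{-1/2}$, let $\xi$ be a vector field, use Eq.~(\ref{b}) with $c_r$ for $c$, and localize to cubes. Only the elastic term changes. For gradient fields with Jacobian matrices $\Xi,\tilde\Xi$, the operator $\cC(\xi'\tilde\xi')$ in Eq.~(\ref{second}) is replaced by
\[
3\sum_jp_j\cdot\Xi\tilde\Xi\,p_j+\frac12\sum_{i\neq j}(\Xi x_{ij})\cdot\nabla_x^2v\,(\tilde\Xi x_{ij}).
\]
Up to ordering terms that fall into the error of Eq.~(\ref{second}), this is a sum of finitely many symmetric local observables $\cC^{abcd}(\Xi_{ab}\tilde\Xi_{cd})$. Give each its own parameter $\lambda$ in $\cP$.

Equation (\ref{loc}), with both signs of $g$, shows that the limiting measures in the proof of Eq.~(\ref{matrix}) have densities. As forms on the span of the $\Phi_r$, these densities are bounded by a constant that depends only on $\cP$ and $\rho$. Parseval's identity then gives the analog of Eq.~(\ref{matrix}). Hence Eq.~(\ref{highD}) holds with one finite $c_r\equiv c$, independent of $\ell$ and $n$. If $\cP$ is also differentiable in the $\lambda$'s, the densities are constant numbers and the terms $r\neq r'$ drop out. One can then take
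\[
c_r^2=\lim\frac1N\Big\langle3\sum_j(\hat r\cdot p_j)^2+\sum_{i<j}(\hat r\cdot x_{ij})^2(\hat r\cdot\nabla)^2v\Big\rangle .
\]

\head{Sharpness}Take $d=1$ and bosons with $v=\kappa(\kappa-1)/x^2$, $\kappa>1$, or impenetrable bosons, for which $\kappa=1$. The levels are labeled by integers $r_1\leq\cdots\leq r_N$. They have momentum $2\pi\sum r_j/L$ and~\cite{Gir,Suth}
\[
E-E_0=\frac{2\pi^2}{L^2}\Big[\sum_jr_j^2+\kappa\sum_{i<j}|r_i-r_j|\Big].
\]
At fixed $\sum r_j=\ell$ and $E-E_0=O(1/L)$, the sum $\sum|r_j|$ is bounded, and $L(E-E_0)\to2\pi^2\kappa\rho\sum|r_j|$. On the other hand, $\cC(1)=6H$ and $e(\rho)=\pi^2\kappa^2\rho^3/6$, so Eq.~(\ref{c}) gives $c=\pi\kappa\rho$. Thus Eq.~(\ref{main}) is an equality for all $w$, $\ell$, and $n$. No level in it can be lowered, and no multiplicity can be increased.

For the Lieb-Liniger model~\cite{LL} with $v=\gamma\rho\,\delta$ and energy per particle $\rho^2\mathsf e(\gamma)/2$, one finds $c^2=\rho^2(3\mathsf e-2\gamma\mathsf e')$. This reproduces Bogoliubov's velocity as $\gamma\to0$ and Girardeau's as $\gamma\to\infty$. In between, $c^2$ exceeds the squared velocity of sound by $\rho^2\gamma^2|\mathsf e''|/2$.

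\head{Ground state degeneracy in quasi-1D}The discussion of periodic order in Ref.~\cite{Suto} depends on which levels at the wave numbers $2\pi wN/L$ merge with the ground state as $L\to\infty$. Merging was shown there for $n=0$ and left open for $n>0$. Two scenarios were considered: either no further level merges, or the gaps are of order $1/L$ and grow linearly in $n$.

Whenever Eq.~(\ref{main}) applies, and in particular under the spectral postulate of that work, neither scenario occurs. Every level merges. Moreover, $\ln{\rm par}(j)\sim\pi\sqrt{2j/3}$ implies $M_{0,n}\sim3(\ln n)^2/(4\pi^2)$. For $q_0=0$ and large $n$ we therefore have
\be
\limsup_{L\to\infty}L\left(E_{2\pi wN/L,\,n}-E_0\right)\leq\Big[\frac{3c}{2\pi}+o(1)\Big](\ln n)^2 .
\ee
The number of levels within $\Delta/L$ of the ground state grows at least exponentially in $\sqrt\Delta$, as it does for a free Bose field.

\vspace{2pt}\noindent
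All our bounds are upper bounds. They do not establish Landau's criterion, and a system may have further or slower branches, as fermions with spin and fermions in several transverse channels do. What GI guarantees is that the low-lying spectrum is never sparser than that of one phonon branch of velocity $c$.

\end{document}
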